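\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
\textbf{\large Matrix commuting differential operators of rank 2:\\ classification of polynomial series and their spectral curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
We study the second order $2\times2$ operators for which Oganesyan constructed commuting operators of rank 2. Allowing polynomial coefficients of arbitrary degrees, we find all those which have a nontrivial commuting operator for three or more values of the squared coupling constant. They form exactly two series: Oganesyan's quartic series and a new sextic one. We compute their centralizers and spectral curves, and prove that the $n$-th curve is generically nonsingular of genus $2n-1$ for every $n$. We also classify the individual operators whose off-diagonal entry has degree at most 4, and we settle Oganesyan's elliptic example on an arbitrary lattice.

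\head{Introduction}
Suppose that the differential operators
\[
L=\sum_i U_i(x)\partial_x^i,\qquad M=\sum_i V_i(x)\partial_x^i
\]
with scalar or matrix coefficients commute. Under the usual nondegeneracy assumptions on the leading coefficients, they satisfy a polynomial relation $R(L,M)=0$ (see \cite{BC}, \cite{Gr}). The curve $R(z,y)=0$ is their \emph{spectral curve}. The number of independent solutions of $L\psi=z\psi$, $M\psi=y\psi$ at a general point of the curve is their \emph{rank}. For matrix operators the curve can be reducible, and the ranks on its components form the \emph{vector rank}.

Scalar commuting operators were classified by Krichever \cite{Kr}, but for rank greater than 1 the classification does not give the coefficients. Dixmier \cite{Dix} found operators of rank 2 and genus 1 with polynomial coefficients, and Krichever and Novikov \cite{KN} described all operators of this rank and genus. Examples of rank 2 and any genus are due to Mironov \cite{Mir}, \cite{Mir2}, and examples of any rank and genus to Mokhov \cite{Mok}. Oganesyan \cite{Og1} found scalar series with quartic and sextic potentials, together with a necessary condition on the leading coefficients. Mironov and Zheglov \cite{MZ} showed that in genus 1 the degrees of the coefficients are unbounded.

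The matrix classification is due to Grinevich \cite{Gr}. Explicit matrix operators of rank 2 were constructed by Oganesyan \cite{Og}, who considered
\begin{equation}\label{L0}
L=\sigma_3\bigl(\partial_x^2+r\partial_x+q_1\bigr)+q\sigma_1,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
He proved that $L$ commutes with an operator of order $4n$ in the cases
\begin{gather}
r=\alpha_2x^2+\alpha_0,\quad q_1=\beta x^2+\alpha_2x,\quad q=\gamma x,\quad \gamma^2=-n^2\alpha_2^2;\label{Og2}\\
r=q_1=0,\quad q=\alpha\wp(x),\quad g_3=0,\quad \alpha^2=64n^4-4n^2.\label{Og3}
\end{gather}
These conditions were shown only to be sufficient. Generic nonsingularity of the spectral curve of \eqref{Og2} was checked for $n\leqslant3$.

In this paper we find all polynomial series of this kind, with no restriction on the degrees (Theorem 2). We compute their spectral curves and prove generic nonsingularity for all $n$ (Theorem 3). Theorem 4 classifies the individual operators with $\deg q\leqslant4$, and Theorem 5 gives the exact form of \eqref{Og3} on any lattice. We do not obtain a full list of the individual operators with $\deg q\geqslant5$; the remark after Theorem 4 says what is missing.

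Our recursion is that of \cite{Og} written in scalar form, and its first integral is an analogue of Mironov's equation \cite{Mir}. The idea of getting an obstruction from a subleading term was used in \cite{Og1} for scalar operators with monomial coefficients. The new steps are to take $q$ as the independent variable and to sum the obstruction in closed form.

\head{Classification of commuting matrix differential operators of rank 2}
Conjugation by $\exp(\frac12\int r\,dx)$ preserves polynomial coefficients and turns \eqref{L0} into
\[
L=\sigma_3(\partial_x^2+V)+q\sigma_1,\qquad V=q_1-\tfrac14r^2-\tfrac12r'.
\]
Throughout, $V$ and $q$ are holomorphic in a disc and $q$ is not constant. We call $L$ \emph{integrable} if it commutes with an operator which is not a polynomial in $L$.

Put $J=\sigma_1\sigma_3$. The equation $L\psi=z\psi$ reads $\psi''=U\psi$, where $U=-V+z\sigma_3+qJ$. Any operator can be written uniquely as $M=\sum(A_k\partial_x+B_k)L^k$. It acts on these eigenfunctions by $M\psi=A\psi'+B\psi$, where $A=\sum A_kz^k$ and $B=\sum B_kz^k$. Set $\widetilde B=B+\frac12A'$ and let braces denote anticommutators. Then $[L,M]=0$ is equivalent to
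\[
2\widetilde B'=[U,A],\qquad A'''=2\{A',U\}+\{A,U'\}+2[\widetilde B,U].
\]
Let $X^\dagger=\sigma_3X^T\sigma_3$. Since $U^\dagger=U$, this system is invariant under $(A,\widetilde B)\mapsto(-A^\dagger,\widetilde B^\dagger)$. So each solution is a sum of two solutions. In the first, $A$ is a multiple of $\sigma_1$ and $\widetilde B$ is a combination of $1,\sigma_3,J$. In the second these roles are exchanged. A nonzero solution of the second kind gives an operator of odd order: otherwise the leading coefficient would be off-diagonal, whereas it must commute with $\sigma_3$.

Up to a polynomial in $L$, the solutions of the first kind are
\begin{gather}
A=d\sigma_1,\qquad B=-\tfrac12d'\sigma_1-G\sigma_3-HJ,\label{M}\\
G'=qd,\qquad H'=zd,\qquad d'''+4Vd'+2V'd=4(qG-zH),\label{sys}
\end{gather}
where $d,G,H$ are polynomials in $z$. On eigenfunctions we have
\[
M^2\psi=(B^2+AB'+A^2U)\psi+(BA+AA'+AB)\psi'.
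\]
The second coefficient vanishes, and the first is the scalar
\begin{equation}\label{C}
C(z)=G^2-H^2+\tfrac14d'^2-\tfrac12dd''-Vd^2 .
\end{equation}
By \eqref{sys} it does not depend on $x$. The trace of $M$ on the four-dimensional eigenspace is $\operatorname{tr}(2B+A')=0$. So if $C(z)\ne0$, both eigenvalues $\pm\sqrt{C(z)}$ are double.

To solve \eqref{sys}, put $\cD=\partial_x^4+4V\partial_x^2+2V'\partial_x$ and define
\begin{equation}\label{rec}
F_0=q,\qquad G_j'=qF_j',\qquad F_{j+1}=qG_j-\tfrac14\cD F_j .
\end{equation}
Changing the constants of integration adds to $F_l$ an arbitrary linear combination of $F_0,\dots,F_{l-1}$. Hence the space $E_l$ spanned by $1,F_0,\dots,F_{l-1}$ does not depend on them, and $F_l\in E_l$ exactly when they can be chosen so that $F_l$ is a constant $h$. In that case let
\[
F=\sum_{j<l}F_jz^{2(l-1-j)},\qquad \widehat G=z^{2l}+\sum_{j<l}G_jz^{2(l-1-j)}.
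\]
Then $\frac14\cD F-q\widehat G+z^2F=-h$. So \eqref{sys} has the solution
\begin{equation}\label{sol}
(d,G,H)=(F',\widehat G,zF)\ \text{ if }h=0,\qquad (d,G,H)=(zF',z\widehat G,z^2F+h)\ \text{ if }h\neq0.
\end{equation}

Conversely, take any nonzero solution of \eqref{sys}. As $H'=zd$, we can write $H=h+zF$ with $h$ constant and $F'=d$. The coefficients $F_{[k]},G_{[k]}$ of $z^k$ satisfy
\[
G_{[k]}'=qF_{[k]}',\qquad F_{[k-2]}=qG_{[k]}-\tfrac14\cD F_{[k]}-h\delta_{k1}.
\]
Let $g$ be the largest $k$ with $(F_{[k]},G_{[k]})\ne0$. Then $F_{[g]}=0$ and $G_{[g]}$ is a nonzero constant, say 1. Since $q$ is not constant, $g\geqslant2$, and so $F_{[g-1]}=0$. The functions $F_{[g-2]},F_{[g-4]},\dots$ obey \eqref{rec}. The last equation gives $F_l=0$ if $g=2l$, and $F_l=h$ if $g=2l+1$.

The corresponding operator has order $2g$ and leading coefficient $-\sigma_3^{g+1}$, so it is not a polynomial in $L$. Because $G_{[g]}$ is constant, any solution can be divided by a solution with least $g$, and the remainder must be zero. This proves the following theorem, which adds a converse to \cite[Theorem 1]{Og}.

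\st{Theorem 1.} \emph{Suppose that $F_l\in E_l$, with $l\geqslant1$ least. Then $L$ commutes with the operator $M$ given by \eqref{M} and \eqref{sol}, of order $4l$ if $h=0$ and $4l+2$ otherwise. The spectral curve is $y^2=C(z)$. The rank is 2, or the vector rank is $(2,2)$ if $C$ is a square.}

\emph{If no operator of odd order commutes with $L$, then $L$ is integrable only when such an $l$ exists, and its centralizer is then $\CC[L]\oplus\CC[L]M$.}

\medskip
By Lemma 1 below, the last hypothesis holds for all polynomial $V$ and $q$. Now take $t=q$ as the independent variable and put
\[
S=q'^4,\qquad W=q'q'''-\tfrac12q''^2+2Vq'^2 .
\]
The chain rule gives
\begin{gather}
\cD F=SF_{tttt}+\tfrac32S_tF_{ttt}+(\tfrac12S_{tt}+2W)F_{tt}+W_tF_t,\label{Dt}\\
F'F'''-\tfrac12F''^2+2VF'^2=S(F_tF_{ttt}-\tfrac12F_{tt}^2)+\tfrac12S_tF_tF_{tt}+WF_t^2.\label{Qt}
\end{gather}
Suppose that $S=\sum s_\kappa t^{6-\kappa}$ and $W=\sum w_\kappa t^{4-\kappa}$, and find $G_j$ by termwise integration. Then \eqref{rec} becomes $F_{j+1}=\cR F_j$, where $\cR=\sum\cR_\kappa$, $\cR_\kappa t^k=\mu_\kappa(k)t^{k+2-\kappa}$ and
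\begin{equation}\label{mu}
\mu_\kappa(k)=\delta_{\kappa0}\frac{k}{k+1}-\frac k4\Bigl(k+1-\frac\kappa2\Bigr)\bigl(2w_\kappa+s_\kappa(k-1)(k+3-\kappa)\bigr).
\end{equation}

Our main result is the following.

\st{Theorem 2.} \emph{Let $V$ and $p$ be polynomials, $\deg p\geqslant1$. Let $\Omega$ be the set of nonzero numbers $\gamma^2$ for which the operator}
\[
L=\sigma_3(\partial_x^2+V)+\gamma p\,\sigma_1
\]
\emph{is integrable. Then $\Omega$ has more than two elements if and only if, after a shift of $x$ and a rescaling of $p$, one of the following holds:}
\begin{align*}
&\text{(I)}&&p=x,&&V=v_4x^4+v_2x^2+v_0,&&v_4\ne0;\\
&\text{(II)}&&p=x^2,&&V=v_6x^6+v_2x^2,&&v_6\neq0.
\end{align*}
\emph{In case} (I) \emph{$\Omega=\{4n^2v_4:n\geqslant1\}$, and in case} (II) \emph{$\Omega=\{16n^2v_6:n\geqslant1\}$. If $\deg p\geqslant5$, then $\Omega$ has at most one element.}

\st{Remark.} The operator \eqref{Og2} is the series (I) with $v_4=-\alpha_2^2/4$, $v_2=\beta-\alpha_0\alpha_2/2$, $v_0=-\alpha_0^2/4$. So the condition $\gamma^2=-n^2\alpha_2^2$ is necessary. The series (II) is the matrix counterpart of the scalar sextic series of \cite{Og1}. The number two in Theorem 2 cannot be lowered; see Example 2.

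\st{Theorem 3.} \emph{Suppose that $S=s_0t^6+s_2t^4+s_4t^2+s_6$ and $W=w_0t^4+w_2t^2+w_4$, where}
\[
n^2\bigl(2w_0+4(n^2-1)s_0\bigr)=1
\]
\emph{for an integer $n\geqslant1$. Then $\cR$ preserves the span of $t,t^3,\dots,t^{2n-1}$. Let $T$ be its matrix in this basis, let $\Delta=\det(z^2-T)$, and let $\phi_1,\dots,\phi_n$ be the first column of the adjugate of $z^2-T$ (with $\phi_2=0$ if $n=1$). Then $L$ commutes with an operator $M$ of order $4n$, and the spectral curve is}
\begin{equation}\label{curve}
y^2=\Delta^2-\tfrac12w_4\phi_1^2-3s_6\phi_1\phi_2 .
\end{equation}
\emph{This applies to the $n$-th operator of each of the series} (I) \emph{and} (II)\emph{, whose centralizer is $\CC[L,M]$. For these operators, for every $n$ and generic $v_2,v_0$, the curve \eqref{curve} is nonsingular of genus $2n-1$ and the rank is 2.}

\medskip
The first part also covers $q=\gamma\cosh x$, $V=v\cosh^2x+v_0$ with $\gamma^2=4n^2v$. It covers $q=\alpha\wp$, $V=a\wp$ with $g_3=0$ and $\alpha^2=4n^2(16n^2+4a-1)$, which is \eqref{Og3} for $a=0$.

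\st{Example 1.} For the series (I) and $n=1$ the curve is $y^2=(z^2+v_2)^2-\gamma^2v_0$, in agreement with \cite[Example 1]{Og}. For the series (II) and $n=2$ it is
\[
y^2=\bigl((z^2+4v_2)(z^2+36v_2)+2160v_6\bigr)^2+64v_6(z^2+36v_2)^2 .
\]

We turn to individual operators. Let $q$ have degree $b\geqslant1$ and leading coefficient $\gamma$, and let $V$ have leading coefficient $v$. We say that $L$ has \emph{level} $n$, a positive integer, if
\[
\deg V=2b+2,\qquad \gamma^2=4b^2n^2v .
\]
By Lemma 2 below, every integrable operator with polynomial coefficients has a level.

\st{Theorem 4.} \emph{An operator of level 1 is integrable if and only if $W=\frac12q^4+c_2q^2+c_1q+c_0$ with constant $c_i$. Such operators exist for every $b$.}

\emph{An operator of level $n\geqslant2$ with $b\leqslant4$ is integrable if and only if, after a shift of $x$, it belongs to the series} (I) \emph{or} (II) \emph{or to the following list:}
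\begin{align*}
&\text{(a)}&&n=2,&&q=\gamma x^2+c,&&V=\frac{(\gamma x^2+2c)(q^2+\beta)}{64\gamma},&&\beta,c\in\CC;\\
&\text{(b)}&&n=2,&&q=\gamma x^4+c,&&V=\frac{x^2(\gamma x^4+2c)^2}{256}+\frac{99\gamma}{8c}x^2,&&c\ne0;\\
&\text{(c)}&&n=3,&&q=\gamma x^4+c,&&V=\frac{x^2(\gamma^2x^8+4c\gamma x^4+12c^2)}{576},&&c^3=2331\gamma .
\end{align*}

\st{Remark.} The level 1 statement is the analogue of the genus 1 results of \cite{KN} and \cite{MZ}. The only case left open is $b\geqslant5$, $n\geqslant2$. There we have neither an example nor a proof that none exists. By Theorem 2, no other value of $\gamma^2$ can be integrable along with such an example. A similar question for scalar operators is raised in \cite{Og1}.

\st{Example 2.} In case (a) we have $W=\frac18q^4+c_2q^2+c_0$. Replacing $q$ by $q/2$ divides $W$ by 4 and gives an integrable operator of level 1. So for $c\neq0$ the set $\Omega$ has exactly two elements.

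\st{Theorem 5.} \emph{Let $\wp$ be the Weierstrass function of any lattice, $\wp'^2=4\wp^3-g_2\wp-g_3$.}

1) \emph{The operator $\sigma_3\partial_x^2+\alpha\wp\,\sigma_1$, $\alpha\neq0$, is integrable if and only if $\alpha^2=64n^4-4n^2$ for an integer $n\geqslant1$ and either $g_3=0$ or $n=1$.}

2) \emph{For every integer $m\geqslant1$ and every constant $c$, the operator with}
\[
V=c-\bigl(2m(m+1)+\tfrac34\bigr)\wp,\qquad q=i\bigl(2m(m+1)\wp-c\bigr)
\]
\emph{is integrable. The least order of a commuting operator that is not a polynomial in $L$ lies between $2m$ and $4m+2$.}

\emph{In both cases the centralizer is as in Theorem 1.}

\medskip
Thus the hypothesis $g_3=0$ in \eqref{Og3} can be dropped exactly when $n=1$, while a diagonal potential gives a series on every lattice. Part 2 is a matrix analogue of \cite[Theorem 2]{Mir2}.

\head{Proofs of Theorems 2, 3, 4 and 5}

\st{Lemma 1.} \emph{No operator of odd order commutes with $L$ in either of the following cases:}

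1) \emph{$V$ and $q$ are polynomials;}

2) \emph{$V\pm iq=a_\pm x^{-2}+O(x^{-1})$ are meromorphic at 0, and one of $-a_+,-a_-$ is not a product of two consecutive integers.}

\st{Proof.} A constant conjugation takes $L$ to $\left(\begin{smallmatrix}0&D_+\\D_-&0\end{smallmatrix}\right)$, where $D_\pm=\partial_x^2+V\pm iq$. So $L^2$ is diagonal, with first entry $\Lambda=D_+D_-$, the Hirota--Satsuma Lax operator \cite{DF}. Let $M$ have odd order and commute with $L$. Its leading coefficient is a combination of $1$ and $\sigma_1$. Hence the first diagonal entry $P$ of $M$ or of $ML$ has odd order $m$, and it commutes with $\Lambda$. By Schur's theorem \cite{Sch}, $P=\sum_{k\leqslant m}c_k\Lambda^{k/4}$ with constant $c_k$, and we may take $c_m=1$. The coefficients of $\Lambda^{k/4}$ are differential polynomials in those of $\Lambda$.

In case 1 we follow \cite{Dix}. Give $x$ weight 2 and $\partial_x$ weight $\omega=\max(\deg V,\deg q)$. The symbols of highest weight are polynomials in commuting variables $x,\xi$, and $P_0^4=\Lambda_0^m$. As $m$ is odd, $\Lambda_0$ is a fourth power. It is monic in $\xi$ and has no $\xi^3$ term, so $\Lambda_0=\xi^4$. But $\Lambda_0=(\xi^2+v_+x^\omega)(\xi^2+v_-x^\omega)$ with $(v_+,v_-)\ne0$.

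In case 2 give $\partial_x$ and $x^{-1}$ weight 1. The parts of highest weight commute and act by $\Lambda_0x^s=f(s)x^{s-4}$ and $P_0x^s=\varphi(s)x^{s-m}$, where
\[
f(s)=\bigl(s(s-1)+a_-\bigr)\bigl((s-2)(s-3)+a_+\bigr).
\]
Thus $f(s-m)\varphi(s)=\varphi(s-4)f(s)$. Counting zeros, we see that $f$ has equally many roots in $e+4\ZZ$ and in $e-m+4\ZZ$, for every $e$. So if $e$ is a root, each class $e+j+4\ZZ$, $j=0,1,2,3$, contains exactly one root. The roots sum to 6, so $e\in\ZZ$. Hence all roots of $f$ are integers, contrary to the hypothesis. \hfill$\square$

\st{Lemma 2.} \emph{An operator $L$ with polynomial coefficients is integrable if and only if it has a level $n$ and $F_n\in E_n$. In that case $n$ is the least $l$ in Theorem 1.}

\st{Proof.} We use Theorem 1 and Lemma 1. Suppose that $F_j$ is monic of degree $k\geqslant1$. Up to a multiple of $q$, the product $qG_j$ has leading term $\frac{k}{k+b}\gamma^2x^{k+2b}$. If $V\neq0$ has degree $a$, then $-VF_j''-\frac12V'F_j'$ has top term $-\frac12vk(2k-2+a)x^{k+a-2}$. So if $V=0$ or $a\ne2b+2$, the degrees of the $F_j$ increase strictly and $L$ is not integrable.

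Let $a=2b+2$. The coefficient of $x^{k+2b}$ in $F_{j+1}$ is
\[
\frac{k}{k+b}\bigl(\gamma^2-v(k+b)^2\bigr).
\]
It vanishes for at most one $k\geqslant1$. Unless this $k$ is $(2n-1)b$ for some $n$, the $F_j$ have the distinct degrees $(2j+1)b$.

So let $L$ have level $n$. Then $F_0,\dots,F_{n-1}$ have degrees $b,3b,\dots,(2n-1)b$, and $\deg F_n<(2n+1)b$. If $F_n\notin E_n$, we can choose the constants so that $\deg F_n$ is positive and is not an odd multiple of $b$. Every later step raises the degree by exactly $2b$. Then $1,F_0,F_1,\dots$ have distinct degrees, and $L$ is not integrable. \hfill$\square$

\medskip
Let $L$ have level $n$. At $x=\infty$ we expand all polynomials in descending powers of $t^{1/b}$. Comparison of leading terms gives $w_0=1/(2n^2)$ and shows that the first nonzero $s_\kappa$ has $\kappa=2+4/b$. In particular
\begin{equation}\label{lam}
\lambda(k):=\mu_0(k)=\frac{k}{k+1}\Bigl(1-\frac{(k+1)^2}{4n^2}\Bigr).
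\end{equation}
The power $t^{-1}$ does not occur in a polynomial $F(x)$, because $F\,dq$ has no residue. So termwise integration is legitimate and $F_j=\cR^jt$. For a given $\kappa$ and a function $\mu$ put
\[
\langle\mu\rangle=\sum_{j=0}^{n-1}\mu(2j+1)\prod_{i=0}^{j-1}\lambda(2i+1)\prod_{i=j+1}^{n-1}\lambda(2i+1-\kappa).
\]
The next lemma does not use the particular form of the $\mu_\kappa$.

\st{Lemma 3.} \emph{Let $\mathbb G$ be $\ZZ$ or $2\ZZ$, and call the exponents in $1+\mathbb G$ regular. Let $\kappa>0$, $\kappa\notin\mathbb G$, $\kappa\neq2n+1$. Suppose that $\cR_{\kappa'}$ annihilates the regular powers of $t$ whenever $\kappa'<\kappa$ and $\kappa'\notin\mathbb G$. If $F_n\in E_n$, then $\langle\mu_\kappa\rangle=0$.}

\st{Proof.} By induction, all exponents in $F_j$ are at most $2j+1$, and the irregular ones are at most $2j+1-\kappa$. The coefficients $\ell_j$ of $t^{2j+1}$ and $e_j$ of $t^{2j+1-\kappa}$ satisfy $\ell_0=1$, $e_0=0$ and
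\[
\ell_{j+1}=\lambda(2j+1)\ell_j,\qquad e_{j+1}=\lambda(2j+1-\kappa)e_j+\mu_\kappa(2j+1)\ell_j .
\]
Thus $e_n=\langle\mu_\kappa\rangle$. The power $t^{2n+1-\kappa}$ does not occur in $1,F_0,\dots,F_{n-1}$, so $e_n=0$. \hfill$\square$

\medskip
Write $\nu=\kappa/2$, $(a)_j=a(a+1)\cdots(a+j-1)$ and
\[
\pi_r(k)=k(k+1-\nu)\prod_{i=0}^{r-1}(k-1-2i)(k+3-\kappa+2i).
\]

\st{Lemma 4.} \emph{Let $\lambda$ be given by \eqref{lam}, and let $\nu>0$ not be an integer. Then}
\[
\langle\pi_0\rangle=\frac{(n+1-\nu)_n(\nu+\frac32)_{n-1}}{n^{2n-2}}\neq0,\qquad
\frac{\langle\pi_r\rangle}{\langle\pi_0\rangle}=\frac{4^r(\frac32)_r}{(\nu+\frac32)_r}\prod_{i=1}^r(n^2-i^2).
\]

\st{Proof.} For $r\geqslant n$ we have $\langle\pi_r\rangle=0$, as claimed. Let $r<n$. Both sides are rational in $\nu$, so we may assume $2\nu\notin\ZZ$. Put $a=2-\nu$. Then
\[
\langle\pi_r\rangle=4^r\sum_{j=r}^{n-1}\tau_j\,(a+2j)(a+j)_r\frac{j!}{(j-r)!},
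\]
where $\tau_j$ is $2j+1$ times the two products in the definition of $\langle\mu\rangle$. Computing $\tau_0$ and $\tau_{j+1}/\tau_j$ from \eqref{lam}, we get
\[
\tau_0=\frac{(a-\frac12)_{n-1}(a-n)_{n-1}(a+n)_{n-1}}{(-n^2)^{n-1}(a)_{n-1}},\qquad
\tau_j=\tau_0\frac{(a)_j(\frac32)_j(1+n)_j(1-n)_j}{j!\,(a-\frac12)_j(a-n)_j(a+n)_j}.
\]
Dougall's formula \cite[\S4.3]{Bai} states that
\[
\sum_{i=0}^N\frac{\alpha+2i}{\alpha}\,\frac{(\alpha)_i(\beta)_i(\delta)_i(-N)_i}{i!\,(1+\alpha-\beta)_i(1+\alpha-\delta)_i(1+\alpha+N)_i}
=\frac{(1+\alpha)_N(1+\alpha-\beta-\delta)_N}{(1+\alpha-\beta)_N(1+\alpha-\delta)_N}.
\]
We apply it with $i=j-r$, $\alpha=a+2r$, $\beta=r+\frac32$, $\delta=n+r+1$ and $N=n-1-r$. This gives
\[
\langle\pi_r\rangle=4^r\tau_0\,\frac{(a)_n(\frac32)_r(1+n)_r(1-n)_r(a-n-\frac32)_{n-1-r}}{(a-\frac12)_{n-1}(a-n)_{n-1}} .
\]
It remains to insert $\tau_0$ and $(a-n-\frac32)_{n-1-r}=(-1)^{n-1-r}(\nu+\frac32)_{n-1}/(\nu+\frac32)_r$. \hfill$\square$

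\medskip
For $\kappa>0$, formula \eqref{mu} says that $\mu_\kappa=-\frac14(2w_\kappa\pi_0+s_\kappa\pi_1)$. Lemmas 2, 3 and 4 therefore give the obstruction on which the classification rests. \emph{Let $L$ be integrable of level $n$, let $\kappa\notin\mathbb G$, and suppose that $w_{\kappa'}=s_{\kappa'}=0$ for all smaller $\kappa'\notin\mathbb G$. Then}
\begin{equation}\label{key}
\kappa=2n+1\qquad\text{or}\qquad(\kappa+3)w_\kappa+6(n^2-1)s_\kappa=0 .
\end{equation}

\st{Proof of Theorem 2.}

\noindent By Lemma 2, each element of $\Omega$ has a level, and different elements have different levels. We may assume that $\deg V=2b+2$, where $b=\deg p$, since otherwise $\Omega$ is empty. Passing from $q=p$ to $q=\gamma p$ multiplies $t$, $W$, $S$ by $\gamma$, $\gamma^2$, $\gamma^4$. So it multiplies $w_\kappa$ and $s_\kappa$ by the same factor $\gamma^{\kappa-2}$.

Suppose that $(w_\kappa,s_\kappa)\neq0$ for some $\kappa\notin2\ZZ$, and take the least such $\kappa$. Neither $\kappa$ nor the ratio $w_\kappa:s_\kappa$ depends on $\gamma$. Each alternative in \eqref{key} holds for at most one $n$, so $\Omega$ has at most two elements. If $b\geqslant5$, such a $\kappa$ exists and $\kappa\leqslant2+4/b<3$. The first alternative is then impossible, and $\Omega$ has at most one element.

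Otherwise $S$ and $W$ contain only even powers of $t$. Then $2+4/b$ is an even integer, so $b=1$ or $b=2$. If $b=1$, normalize $p=x$. For $q=p$ we have $W=2V$, so $V$ is even and we get (I). If $b=2$, normalize $p=x^2+c$. For $q=p$ we have $S=16(t-c)^2$, so $c=0$. Now $W=8x^2V-2$ is a polynomial in $x^4$, and we get (II).

Conversely, in these two cases and at level $n$ we have
\begin{equation}\label{SW}
\begin{aligned}
&\text{(I)}&&S=\gamma^4,&&W=\frac{t^4}{2n^2}+2v_2t^2+2\gamma^2v_0,\\
&\text{(II)}&&S=16\gamma^2t^2,&&W=\frac{t^4}{2n^2}+8v_2t^2-2\gamma^2 .
\end{aligned}
\end{equation}
As $\lambda(2n-1)=0$, the operator $\cR$ preserves the $n$-dimensional space of odd polynomials in $t$ of degree less than $2n$. Hence $F_n\in E_n$, with $h=0$. This proves Theorem 2.

\st{Proof of Theorem 3.}

\noindent By \eqref{Dt}, $\cR$ maps odd polynomials to odd polynomials. By \eqref{mu}, the hypothesis means that $\mu_0(2n-1)=0$. So $T$ is defined. Put
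\[
F=\sum_j\phi_jt^{2j-1},\qquad G=\Delta+\int_0^t t\,dF .
\]
Since $(z^2-\cR)F=\Delta t$, the triple $(F',G,zF)$ solves \eqref{sys}, and $G$ has degree $2n$ in $z$. This gives $M$. By \eqref{Qt}, the right side of \eqref{C} is a polynomial in $t$. It is constant, and its value at $t=0$ is the right side of \eqref{curve}. The claim about the centralizer follows from Theorem 1 and Lemmas 1 and 2.

Regard the right side of \eqref{curve} as a polynomial $Q(u)$ of degree $2n$ in $u=z^2$. We must show that it generically has simple nonzero roots, for then $Q(z^2)$ has $4n$ simple roots. By \eqref{SW} we have $s_0=s_2=0$.

Suppose first that $s_6=0$ and $w_4\ne0$, with $s_4$ as in (I) or (II). Then $T$ is tridiagonal, with diagonal entries $-\frac12w_2k^2$, $k=1,3,\dots,2n-1$. Its other entries do not depend on $w_2$. They are $\lambda(k)$ for $k<2n-1$, and $\mu_4(k)$ for $k\geqslant3$. The latter equals $-\frac12w_4k(k-1)$ in case (I) and $-\gamma^2k(k-1)(2k-1)(2k-3)$ in case (II). All these entries are nonzero.

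Now $\phi_1$ is the minor of $u-T$ obtained by deleting the first row and column. The three-term recurrence for such minors shows that $\Delta$ and $\phi_1$ have no common root. So the factors of
\[
Q=(\Delta-\rho\phi_1)(\Delta+\rho\phi_1),\qquad \rho^2=w_4/2,
\]
are coprime. Each factor is the characteristic polynomial of $T$ with its first diagonal entry changed by $\pm\rho$. For large $|w_2|$ the Gershgorin discs of these matrices are disjoint and avoid 0. So the roots of $Q$ are simple and nonzero. This settles (II).

For (I), we have shown that the product of $Q(0)$ and the discriminant of $Q$ is a nonzero polynomial in $w_2,w_4,s_6$. It is homogeneous when these variables have weights $1,2,3$. Hence it does not vanish identically on the plane $s_6=\gamma^4$. This proves Theorem 3.

\st{Proof of Theorem 4.}

\noindent\emph{Level 1.} By \eqref{Dt}, $F_1=\frac12t^3-\frac14W_t$ up to a multiple of $t$. So $F_1\in E_1$ exactly when $W$ has the stated form.

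For $b=1$ the series (I) gives examples. For $b\geqslant2$ let $p=T_b+\eta$, where $T_b$ is the Chebyshev polynomial and $\eta$ is a small polynomial of degree at most $b-2$. At the $b-1$ simple critical points $x_i$ of $p$ impose the equations
\[
p(x_i)^4-1+\delta^4p''(x_i)^2=0 .
\]
They hold for $\eta=0$, $\delta=0$. Their differential in $\eta$ at this point is the invertible map $\eta\mapsto(\pm4\eta(x_i))_i$. So they have a solution with a small $\delta\ne0$.

Put $q(x)=p(\delta x)$ and $N=\frac12(q^4-1)-q'q'''+\frac12q''^2$. Both $N$ and $N'=q'(2q^3-q'''')$ vanish at the simple zeros of $q'$. Thus $V=N/(2q'^2)$ is a polynomial, and $W=\frac12(q^4-1)$.

\smallskip
\emph{Level $n\geqslant2$, $b\leqslant4$.} Let $L$ be integrable. We first show that $S$ and $W$ are polynomials in $t$. Suppose that $(w_\kappa,s_\kappa)\ne0$ for a noninteger $\kappa$, and take the least one. By \eqref{key} with $\mathbb G=\ZZ$, both numbers are nonzero. Hence $\kappa\geqslant2+4/b\geqslant3$, and so $\kappa>3$.

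The function $W_t=\cD q$ is a polynomial in $x$. Subtract its terms with nonnegative integer powers of $t$. What remains is a polynomial in $x$ which tends to 0 at infinity, yet contains $(4-\kappa)w_\kappa t^{3-\kappa}$. This is impossible. So $S$ and $W$ contain only integer powers of $t$, and the same subtraction shows that they contain no negative ones.

Since $S$ has degree $4-4/b$ in $t$, we get $b\ne3$. Applying \eqref{key} with $\mathbb G=2\ZZ$ to $\kappa=1$ and then to $\kappa=3$ gives
\begin{equation}\label{w3}
w_1=0,\qquad w_3=-(n^2-1)s_3 .
\end{equation}

If $b=1$, shift $x$ so that $q=\gamma x$. Then $s_3=0$, so $W$ is even and we get (I).

If $b=2$, shift $x$ so that $q=\gamma x^2+c$. Then $S=16\gamma^2(t-c)^2$, so $s_3=0$ and $W$ is even. Also $s_5=-32\gamma^2c$ and $w_5=0$. For $n\geqslant3$, \eqref{key} gives $c=0$, which is (II). For $n=2$ and any $c$, the operator $\cR$ preserves the span of $1,t,t^3$, so $L$ is integrable. Solving $W=8\gamma^2x^2V-2\gamma^2$ for a polynomial $V$ gives (a).

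Let $b=4$. Then $q'^4$ is a cubic polynomial in $q$. Let $c$ be a root of this cubic of multiplicity $m$, and let $q-c$ have a zero of order $e$. Then $4(e-1)=me$, so $m\in\{2,3\}$. A cubic with no simple root has a triple root, so $m=3$ and $e=4$. After a shift,
\[
q=\gamma x^4+c,\qquad S=s(t-c)^3,\qquad s=256\gamma .
\]

We now remove $\cR_3$ by a conjugation in $\CC[t]$. Put $X=\frac1{12}n^2s\,\partial_t^3$ and
\[
\widehat\cR=e^{-X}\cR e^X=\cR+[\cR,X]+\tfrac12[[\cR,X],X]+\cdots .
\]
Since $e^X$ fixes $1$ and $t$, the condition $F_n\in E_n$ is the same for $\cR$ and $\widehat\cR$. We have $\widehat\cR_0=\cR_0$ and $\widehat\cR_1=0$. The next components of odd index are
\[
\widehat\cR_3=\cR_3+[\cR_0,X],\qquad \widehat\cR_5=\cR_5+[\cR_2,X],\qquad \widehat\cR_7=[\cR_4,X].
\]
By \eqref{mu}, \eqref{lam} and \eqref{w3}, for odd $k$ both $\cR_3t^k$ and $-[\cR_0,X]t^k$ equal
\[
\tfrac18s\,k(2k-1)\bigl(2n^2-2-k(k-1)\bigr)t^{k-1}.
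\]
So $\widehat\cR_3$ annihilates odd powers. Using $s_2=0$, $s_4=-3cs$ and $s_5=3c^2s$, we find
\begin{align*}
\widehat\mu_5(k)&=\tfrac14s(n^2w_2-3c^2)\,k(k-\tfrac32)(k-1)(k-2),\\
\widehat\mu_7(k)&=-\tfrac38n^2s^2c\,k(k-\tfrac52)(k-1)(k-2)(k-3)(k-4).
\end{align*}
These are multiples of $\pi_1$ with $\kappa=5$ and of $\pi_2$ with $\kappa=7$. Lemmas 3 and 4 give $n^2w_2=3c^2$ if $n\geqslant3$, and then $c=0$ if $n\geqslant4$.

For $n=2$ and $n=3$ the conditions found so far are also sufficient. Indeed, they make every $\widehat\cR_\kappa$ with odd $\kappa<2n+1$ vanish on odd powers. So $\widehat\cR$ preserves the span of $1,t,t^3,\dots,t^{2n-1}$.

Finally, $W=32\gamma^2x^6V+24\gamma^2x^4$. Thus $V$ is a polynomial exactly when $W=0$ and $W_t=24\gamma$ at $t=c$. The first equation fixes $w_4$, and the second reads
\[
\frac{2c^3}{n^2}+2w_2c-256(n^2-1)\gamma=24\gamma .
\]
It fails for $c=0$, which excludes $n\geqslant4$. For $n=2$ it gives $w_2=396\gamma/c-c^2/4$, which is (b). For $n=3$ we have $w_2=c^2/3$, and it gives $c^3=2331\gamma$, which is (c). This proves Theorem 4.

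\st{Proof of Theorem 5.}

\noindent Lemma 1 applies in both parts. In part 1 the numbers $-a_\pm=\mp i\alpha$ cannot both be nonnegative. In part 2 we have $-a_-=\frac34$. So we may use all of Theorem 1.

Let $V=a\wp+c$ and $q=\alpha\wp+c'$. We have
\[
(\wp^k)''=2k(2k+1)\wp^{k+1}-k(k-\tfrac12)g_2\wp^{k-1}-k(k-1)g_3\wp^{k-2}.
\]
So the recursion \eqref{rec} acts on polynomials in $\wp$. Up to a multiple of $q$, it sends $\wp^k$ to
\begin{equation}\label{wp}
\frac{k}{K}\bigl(\alpha^2-K^2(4K^2+4a-1)\bigr)\wp^{k+2}+\frac{2k+1}{K}\bigl(\alpha c'-2ckK\bigr)\wp^{k+1}+\cdots,\qquad K=k+1 .
\end{equation}

1) Here $a=c=c'=0$. Let $\lambda(k)$ now denote the first coefficient in \eqref{wp}. It vanishes for at most one $k\geqslant1$. The degree argument of Lemma 2, applied in $\CC[\wp]$, shows that $L$ is integrable if and only if $\lambda(2n-1)=0$ and $F_n\in E_n$ for some $n$. The first condition is $\alpha^2=64n^4-4n^2$.

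If $g_3=0$, the second condition holds because odd polynomials are preserved. If $n=1$, it holds because $F_1$ is linear in $\wp$.

Let $n\geqslant2$ and $g_3\neq0$. The first term in \eqref{wp} which changes parity is $\mu_3(k)\wp^{k-1}$, where
\[
\mu_3(k)=\tfrac12g_3\bigl(k^2(k+1)(2k+1)+k(k-1)(k-2)(2k-3)\bigr).
\]
We have $\mu_3(k)/g_3>0$ for $k\geqslant1$. Also $\lambda(0)=0$, and $\lambda(k)>0$ for $1\leqslant k<2n-1$. So with $\kappa=3$ all terms of $\langle\mu_3\rangle/g_3$ are nonnegative, and the last is positive. By Lemma 3, with $\wp$ in place of $t$, we get $F_n\notin E_n$.

2) For the given $V$ and $q$, formula \eqref{wp} becomes
\[
-\frac{4k}{K}(K^2-m^2)\bigl(K^2-(m+1)^2\bigr)\wp^{k+2}+\frac{2c(2k+1)}{K}\bigl(m(m+1)-kK\bigr)\wp^{k+1}+\cdots .
\]
The first coefficient vanishes for $k=m-1$ and $k=m$, and the second for $k=m$. So polynomials of degree at most $m$ are preserved, and $F_l\in E_l$ for some $l\leqslant m$. On the other hand, $F_j$ has degree $2j+1$ as long as $2j+1\leqslant m$, so $l\geqslant m/2$. The bounds on the order now follow from Theorem 1. This proves Theorem 5.

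\begin{thebibliography}{99}
\bibitem{Bai} W. N. Bailey, \emph{Generalized Hypergeometric Series}, Cambridge University Press, 1935.
\bibitem{BC} J. L. Burchnall, T. W. Chaundy, Commutative ordinary differential operators, Proc. London Math. Soc. 21 (1923), 420--440.
\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, Bull. Soc. Math. France 96 (1968), 209--242.
\bibitem{DF} R. Dodd, A. Fordy, On the integrability of a system of coupled KdV equations, Phys. Lett. A 89 (1982), 168--170.
\bibitem{Gr} P. G. Grinevich, Vector rank of commuting matrix differential operators. Proof of S. P. Novikov's criterion, Math. USSR-Izv. 28 (1987), 445--465.
\bibitem{Kr} I. M. Krichever, Commutative rings of ordinary linear differential operators, Funct. Anal. Appl. 12:3 (1978), 175--185.
\bibitem{KN} I. M. Krichever, S. P. Novikov, Holomorphic bundles over algebraic curves and nonlinear equations, Russian Math. Surveys 35:6 (1980).
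\bibitem{Mir} A. E. Mironov, Self-adjoint commuting ordinary differential operators, Invent. Math. 197 (2014), 417--431.
\bibitem{Mir2} A. E. Mironov, Periodic and rapid decay rank two self-adjoint commuting differential operators, arXiv:1302.5735.
\bibitem{MZ} A. E. Mironov, A. B. Zheglov, Commuting ordinary differential operators with polynomial coefficients and automorphisms of the first Weyl algebra, arXiv:1503.00485.
\bibitem{Mok} O. I. Mokhov, Commuting ordinary differential operators of arbitrary genus and arbitrary rank with polynomial coefficients, Amer. Math. Soc. Transl. Ser. 2, 234 (2014), 323--336.
\bibitem{Og1} V. S. Oganesyan, Commuting differential operators of rank 2 with polynomial coefficients, Funct. Anal. Appl. 50:1 (2016), arXiv:1409.4058.
\bibitem{Og} V. S. Oganesyan, Matrix commuting differential operators of rank 2, arXiv:1610.02367.
\bibitem{Sch} I. Schur, \"Uber vertauschbare lineare Differentialausdr\"ucke, Sitzungsber. Berliner Math. Ges. 4 (1905), 2--8.
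\end{thebibliography}

\end{document}
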